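\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\newcommand{\KL}[2]{\mathcal{D}(#1 \,\|\, #2)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sharp relaxation rates for growing blocks\\ after a free boson quench}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Place $m$ bosons on each site of $\Z^d$ and let them hop without
  interaction. Cramer, Dawson, Eisert and Osborne proved that every fixed
  block of sites converges to a product of thermal states. We determine the
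  trace distance and the relative entropy from this limit, up to constant
  factors, for every cube and every time $t \ge 1$. A cube of side $\ell$
  relaxes in time of order $\ell^{5/3}$, and a fixed cube relaxes at the rate
  $(\log t/t)^d$. The main step is a two-sided quantum central limit theorem
  for arbitrary interferometers, with constants independent of the numbers of
  input and output modes.
\end{abstract}

\section{Introduction}

A closed quantum system in a pure state stays pure, but its subsystems may
come to look as if they were in equilibrium. Rigorous results of this kind for
free systems go back at least to Lanford and Robinson \cite{LR72}. On the
lattice, the basic example is due to Cramer, Dawson, Eisert and Osborne
\cite{CDEO08}. They start the Bose--Hubbard model in a Mott insulating state,
switch off the interaction, and show that every fixed block converges in trace
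norm to a Gaussian state of maximal entropy. This ``Gaussification'' is a form
of the central limit theorem. It has since been proved for correlated initial
states \cite{CE10}, for fermions \cite{GKFGE16}, and for general translation
invariant hopping \cite{GEF19}.

These theorems leave open how the relaxation time depends on the size of the
block. Equivalently, how large a region is in equilibrium at time $t$? The
finite speed of propagation suggests a region of diameter $t$. However, the
known proofs work with characteristic functions or with individual local
observables, and this gives little control of a state on a growing number of
modes.

In this paper, we answer the question for the quench of \cite{CDEO08}, in
every dimension and at every integer filling. The diameter turns out to be
$t^{3/5}$. We also find the exact order of the error for all block sizes,
including fixed ones.

Fix an integer $m \ge 1$, and let $a_x$ be the annihilation operator at $x \in
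\Z^d$. The initial state is $\bigotimes_x |m\rangle$, and the Hamiltonian is
\[ H = -\frac12 \sum_{x} \sum_{y \,:\, |x - y| = 1} a_x^\dagger a_y . \]
Let $\rho_{\ell,t}$ be the state of the cube $\{1, \ldots, \ell\}^d$ at time
$t$, in the infinite volume limit (see \eqref{eq:char} below). The one-mode
thermal state with mean occupation $m$ is
\[ \tau = (1 - q) \sum_{j \ge 0} q^j |j\rangle\langle j|, \qquad q = \frac{m}{m+1}, \]
and we write $\tau_k = \tau^{\otimes k}$. We compare states using the trace
distance $\delta(\rho, \rho') = \frac12 \|\rho - \rho'\|_1$ and the relative
entropy $\KL{\rho}{\rho'} = \Tr \rho(\log \rho - \log \rho')$. The notation
$f \asymp g$ means that $f/g$ lies between two positive constants. Define
\[ \psi(\ell, t) = \begin{cases}
  \ell^4 t^{-2} \log^2 (2t/\ell^3) & \text{if } \ell \le t^{1/3}, \\
  \ell^{5/2} t^{-3/2} & \text{if } t^{1/3} < \ell \le t, \\
  \ell & \text{if } \ell > t.
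\end{cases} \]

\begin{theorem} \label{thm:main}
  For all integers $\ell \ge 1$ and all $t \ge 1$,
  \[ \KL{\rho_{\ell,t}}{\tau_{\ell^d}} \asymp \psi(\ell,t)^d, \qquad
     \delta(\rho_{\ell,t}, \tau_{\ell^d}) \asymp \min\bigl(1, \psi(\ell,t)^{d/2}\bigr), \]
  and $\delta(\rho_{\ell,t}, \tau_{\ell^d}) \ge 1 - C \psi(\ell,t)^{-d}$. All
  constants depend only on $m$ and $d$.
\end{theorem}

Let $S$ denote the von Neumann entropy, and let $s_m = S(\tau) = (m+1)\log(m+1)
- m \log m$. The cube contains $m \ell^d$ particles on average, so the relative
entropy above equals $\ell^d s_m - S(\rho_{\ell,t})$. Thus the theorem also
describes the entanglement entropy, and the following is immediate.

\begin{corollary} \label{cor:thresholds}
  Let $t \to \infty$, with $\ell$ allowed to depend on $t$.
  \begin{enumerate}
  \item The trace distance tends to $0$ if and only if $\ell = o(t^{3/5})$. It
    tends to $1$ if $\ell / t^{3/5} \to \infty$.
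  \item For fixed $\ell$, the trace distance is of order $(\log t / t)^d$.
  \item We have $S(\rho_{\ell,t})/\ell^d \to s_m$ if and only if $\ell = o(t)$.
  \end{enumerate}
\end{corollary}

In particular, there is a long period $\ell \ll t \ll \ell^{5/3}$ during which
the cube has nearly maximal entropy per site, although a single measurement can
distinguish it almost perfectly from equilibrium.

\subsection{Comparison with earlier bounds}

The argument of \cite{CDEO08} proves pointwise convergence of characteristic
functions for a fixed block. The rate $t^{-1/3}$ quoted there for one site of
the chain is the decay rate of the propagator. Cramer and Eisert \cite{CE10}
give explicit estimates for a large class of initial states, and Gluza, Eisert
and Farrelly \cite{GEF19} obtain a power law for local observables, with
exponent $1/6$ for generic fermionic hopping. Murthy and Srednicki \cite{MS19}
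use stationary phase to find the decay exponents of correlation functions of
fixed order. For one site of the chain, the rate $\log t/t$ is what the fourth
cumulant suggests, since it is the order of the Bessel sum $\sum_x J_x(t)^4$
(see \cite{M08}). To our knowledge, neither the trace norm rate nor the size of
the relaxed region had been determined. On the other hand, \cite{CE10, GEF19}
allow correlated and non-uniform initial states, which we do not treat.

For the same quench, Kagamihara et al.\ \cite{K22} express the second R\'enyi
entropy through a permanent and derive conditions for a volume law. In one
dimension, Theorem \ref{thm:main} shows that the entropy falls short of its
maximum by order $\ell (\ell/t)^{3/2}$ when $t^{1/3} \le \ell \le t$. The
formula based on pairs of quasiparticles \cite{CC05, AC18}, if applied with the
equilibrium entropy density, would give $\ell (\ell/t)$. The pair picture is not
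expected to describe non-Gaussian initial states \cite{BC20}, and here it gives
the wrong exponent.

We mention also the quantum central limit theorem of Cushen and Hudson
\cite{CH71}. Its rate of convergence was studied by Becker, Datta, Lami and
Rouz\'e \cite{BDLR21}, and optimal rates were found by Beigi, Goodarzi and
Mehrabi \cite{BM23, BGM24}. These results apply to general input states, but
they concern the equally weighted sum of copies of a system with a fixed number
of modes. We need arbitrary weights, and we need constants that do not depend
on the number of modes.

\subsection{Idea of the proof} \label{subsec:idea}

We first prove an estimate in which the lattice plays no role. Let $\Lambda$ be
a finite or countable set of modes, each in the state $|m\rangle$. Let $V$ be a
$k \times \Lambda$ complex matrix with $VV^* = I_k$, and let $\rho_V$ be the
state of the $k$ modes $b_j = \sum_x V_{jx} a_x$. Its characteristic function
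is
\begin{equation} \label{eq:char}
  \Tr \bigl[ \rho_V \, e^{\alpha \cdot b^\dagger - \bar\alpha \cdot b} \bigr]
  = e^{-|\alpha|^2/2} \prod_{x \in \Lambda} L_m \bigl( |(V^*\alpha)_x|^2 \bigr),
  \qquad \alpha \in \C^k,
\end{equation}
where $L_m(y) = \sum_j \binom{m}{j} (-y)^j / j!$ is the Laguerre polynomial and
the dot denotes the bilinear product. For infinite $\Lambda$, this formula is
the definition of $\rho_V$ (see Appendix \ref{app:infinite}). The matrix $K =
V^*V$ is a projection of rank $k$, and we set
\[ Q = Q(K) = \sum_{x, y \in \Lambda} |K_{xy}|^4 . \]

\begin{theorem} \label{thm:clt}
  There is a constant $C$ depending only on $m$ such that, for every $V$,
  \begin{gather*}
    \frac{Q}{256} \le \KL{\rho_V}{\tau_k} \le C Q, \\
    \max\left( \frac{\min(1, \sqrt{Q})}{C}, \; 1 - \frac{C}{Q} \right)
    \le \delta(\rho_V, \tau_k) \le C \sqrt{Q}.
  \end{gather*}
\end{theorem}

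This applies to any subsystem under any number-conserving quadratic dynamics.
For example, it determines how many outputs of an interferometer can be made
jointly thermal.

\begin{corollary} \label{cor:haar}
  Let $|\Lambda| = n \to \infty$. If $k/n^{3/4} \to \infty$, then
  $\delta(\rho_V, \tau_k) \to 1$ for every choice of $V$. If $k = o(n^{3/4})$
  and $V$ consists of $k$ rows of a Haar unitary, then $\E\, \delta(\rho_V,
  \tau_k) \to 0$.
\end{corollary}

To prove the upper bounds in Theorem \ref{thm:clt}, we write the $\chi^2$
divergence exactly as the expectation of a product over input modes, taken with
respect to two independent Gaussian vectors. Because the second moments of
$\rho_V$ and $\tau_k$ agree, the logarithm of each factor vanishes to fourth
order at the origin. The factors are strongly dependent, but Talagrand's
transportation inequality \cite{T96} bounds the expectation in a dimension-free
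way by the size of a gradient. The mean square of the leading part of this
gradient is $4Q$. The lower bounds come from a quartic statistic of a
heterodyne measurement, to which we apply the same inequality.

A two-copy formula for the $\chi^2$ divergence is also combined with
Talagrand's inequality in the classical central limit theorem of Zhai
\cite{Z18}. There the inequality turns a $\chi^2$ bound into a transportation
bound, whereas here it is used to estimate the formula itself. We also need a
strict growth bound on each factor (Lemma \ref{lem:growth}). This is the
analogue of the subgaussian condition that Bobkov, Chistyakov and G\"otze
\cite{BCG19} found to govern the classical $\chi^2$ central limit theorem.

Heuristically, the exponent $3/5$ is produced by the fastest particles. Momenta
within $p = \sqrt{\ell/t}$ of the maximum of the group velocity separate by only
$tp^2 = \ell$ sites in time $t$. An interval of length $\ell$ contains about
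$\ell p$ modes with such momenta. Each behaves like a sum of only $1/p$ inputs
and contributes $p^2$ to the relative entropy. The total is $\ell p^3 =
\ell^{5/2} t^{-3/2}$.

\subsection{Organization of the paper}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem
\ref{thm:clt} by estimating $Q$. Section \ref{sec:transport} puts Talagrand's
inequality in the form that we need, and Section \ref{sec:clt} proves Theorem
\ref{thm:clt}. Several computations, including the proof of Corollary
\ref{cor:haar}, are left to the appendix.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

In one dimension, the Heisenberg evolution is $a_x(t) = \sum_y i^{x-y}
J_{x-y}(t) a_y$, where $J_n$ is the Bessel function. In $d$ dimensions the
propagator is the $d$-th tensor power of this one, and $Q$ is multiplicative
under tensor products. By Theorem \ref{thm:clt}, it therefore suffices to show
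that $Q \asymp \psi(\ell, t)$ when $d = 1$. Throughout this section, $c$ and $C$
are positive absolute constants.

Let $\sigma$ be the shift $(\sigma f)(x) = f(x-1)$ on $\ell^2(\Z)$, and let $T =
\exp(\frac{t}{2}(\sigma - \sigma^{-1}))$. This is the real orthogonal operator
with entries $T_{xy} = J_{x-y}(t)$. Up to phases that do not affect $Q$, we have
$K = T \Pi T^*$, where $\Pi$ is the projection onto functions supported in $A =
\{1, \ldots, \ell\}$. We will use the following standard bound, proved in
Appendix \ref{app:bessel}.

\begin{lemma} \label{lem:bessel}
  Let $e(x) = \bigl| |x| - t \bigr|$. For $t \ge 1$ and $n \in \Z$,
  \[ J_n(t)^2 \le C t^{-1/2} \bigl( t^{1/3} + e(n) \bigr)^{-1/2}. \]
\end{lemma}

We also need two general properties of $Q$. If $v_x$ are the columns of $V$,
then $Q^{1/2}$ is the Hilbert--Schmidt norm of $\sum_x (v_x v_x^*)^{\otimes 2}$.
Passing to a smaller projection compresses this operator, so
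\begin{equation} \label{eq:monotone}
  Q(K') \le Q(K) \quad \text{for projections } K' \le K.
\end{equation}
Next, split the sum over $x$ into a set $E$ and its complement. On $E$ use the
triangle inequality. On the complement use $|K_{xy}|^2 \le \frac12 (K_{xx}^2 +
K_{yy}^2)$ and $\sum_y |K_{xy}|^2 = K_{xx}$. This gives
\begin{equation} \label{eq:split}
  Q^{1/2} \le \sum_{x \in E} K_{xx}^2 + \Bigl( \sum_{x \notin E} K_{xx}^3 \Bigr)^{1/2}.
\end{equation}

\subsection{The upper bound on $Q$}

We claim that
\begin{equation} \label{eq:diagonal}
  K_{xx} = \sum_{a \in A} J_{x-a}(t)^2 \le C \ell t^{-1/2} \bigl( \ell + t^{1/3} + e(x) \bigr)^{-1/2}.
\end{equation}
Note that $|e(x-a) - e(x)| \le \ell$. If $t^{1/3} + e(x) \ge 2\ell$, the claim
follows by applying Lemma \ref{lem:bessel} to each term. Otherwise, the sum is
at most $C t^{-1/2} \sum_{e(n) \le 3\ell} (1 + e(n))^{-1/2} \le C \sqrt{\ell/t}$,
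which again gives \eqref{eq:diagonal}.

Taking $E = \emptyset$ in \eqref{eq:split}, we get $Q \le \sum_x K_{xx} = \ell$
and also
\[ Q \le C \ell^3 t^{-3/2} \sum_x (\ell + e(x))^{-3/2} \le C \ell^{5/2} t^{-3/2}. \]
When $\ell \le t^{1/3}$, take instead $E = \{x : e(x) \le t/\ell^2\}$. Then
\[ \sum_{x \in E} K_{xx}^2 \le \frac{C \ell^2}{t} \sum_{x \in E} \frac{1}{t^{1/3} + e(x)}
   \le \frac{C \ell^2}{t} \log \frac{2t}{\ell^3}, \qquad
   \sum_{x \notin E} K_{xx}^3 \le \frac{C \ell^4}{t^2}. \]
Thus $Q \le C \psi(\ell,t)$ in all three regimes.

\subsection{The lower bound on $Q$}

We test $K$ against wave packets. For an integer $w \ge 1$, let $h_w$ be the
unit vector in $\ell^2(\Z)$ proportional to $\cos^2(\pi x/2w) \mathbf{1}_{|x| <
w}$. Its profile has a Lipschitz derivative. Hence, with $\Delta = \sigma +
\sigma^{-1} - 2$,
\[ \|(\sigma - 1) h_w\| \le \frac{C}{w}, \qquad \|\Delta h_w\| \le \frac{C}{w^2}, \qquad
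   h_w(x) \ge \frac{c}{\sqrt{w}} \text{ for } |x| \le \frac{w}{2}. \]
Let $X$ be multiplication by $x$. Since $[X, \sigma^{\pm 1}] = \pm \sigma^{\pm
1}$, we have $(X - t) T = T(X + \frac{t}{2} \Delta)$. So for any translate $f$ of
$h_w$,
\begin{equation} \label{eq:spread}
  \|(X - t) T f\| \le \|X f\| + C t / w^2 .
\end{equation}

\begin{lemma} \label{lem:packets}
  For every integer $1 \le w \le (\ell+1)/2$, we have $Q \ge c \ell^4 (\ell w +
  t/w)^{-3}$.
\end{lemma}
\begin{proof}
  Choose $n = \lfloor \ell/(2w-1) \rfloor \ge \ell/(4w)$ translates $f_1, \ldots,
  f_n$ of $h_w$ with disjoint supports in $A$. Let $K' \le K$ be the projection
  onto the span of the $Tf_j$. Since $T$ commutes with $\sigma$, for integers $r$
  with $|r| \le c w$ we have
  \[ \sum_x K'_{x, x+r} = n \Bigl( 1 - \frac12 \|(\sigma^r - 1) h_w\|^2 \Bigr) \ge \frac{3n}{4}. \]
  By \eqref{eq:spread} and Chebyshev's inequality, there is an interval $E$
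  around $t$ with $|E| \le C(\ell + t/w^2)$ such that $\|\mathbf{1}_{E^c} T f_j\|
  \le 1/4$ for all $j$. By Cauchy--Schwarz, the sites outside $E$ contribute at
  most $n/4$ to the sum above. H\"older's inequality then gives $\sum_{x \in E}
  |K'_{x,x+r}|^4 \ge (n/2)^4 |E|^{-3}$. Sum over the at least $cw$ values of $r$
  and apply \eqref{eq:monotone}.
\end{proof}

Taking $w = 1$ gives $Q \ge c\ell$ for $\ell > t$. Taking $w = \lceil \frac12
\sqrt{t/\ell} \rceil$ gives $Q \ge c \ell^{5/2} t^{-3/2}$ for $t^{1/3} < \ell \le
t$. For $\ell \le t^{1/3}$, taking $w = \lceil \ell/2 \rceil$ gives $Q \ge c
\ell^7 t^{-3}$, which is comparable to $\psi(\ell,t)$ as long as $t/\ell^3$ is
bounded. The next lemma covers the remaining case, and so completes the proof of
Theorem \ref{thm:main}.

\begin{lemma}
  There is an absolute constant $M \ge 2$ such that, for $\ell \le t^{1/3}$,
  \[ Q \ge c \ell^4 t^{-2} \bigl\lfloor \log_M (t^{1/3}/\ell) \bigr\rfloor^2 . \]
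\end{lemma}
\begin{proof}
  Let $g = \ell^{-1/2} T \mathbf{1}_A$, a unit vector in the range of $K$. By
  \eqref{eq:monotone}, $Q \ge (\sum_x g(x)^4)^2$. For every $R \ge 1$,
  \begin{equation} \label{eq:mass}
    \sum_{|x - t| \le R} g(x)^2 \le C \ell \sqrt{R/t}.
  \end{equation}
  This is trivial if $R > t$, and otherwise it follows from $g(x)^2 \le K_{xx}$
  and \eqref{eq:diagonal}.

  Let $M \ge 2$ be an integer, let $w$ be an integer with $M\ell \le w \le
  t^{1/3}$, and put $R = t/w^2 \ge w$. Then
  \[ \sum_x |g(x)| \, |T h_w(x)| \ge \ell^{-1/2} \langle \mathbf{1}_A, h_w \rangle \ge c \sqrt{\ell/w},
     \qquad \|(X - t) T h_w\| \le CR. \]
  By Cauchy--Schwarz and \eqref{eq:mass}, the sites with $|x - t| \le R/M$
  contribute at most $C M^{-1/4} \sqrt{\ell/w}$ to the sum on the left. Summing
  \eqref{eq:mass} over dyadic scales gives
  \[ \sum_{|x - t| > MR} \frac{g(x)^2}{|x - t|^2} \le \frac{C \ell}{M^{3/2} R^2 w}, \]
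  so the sites with $|x - t| > MR$ contribute at most $C M^{-3/4}
  \sqrt{\ell/w}$. Fix $M$ so large that these two contributions make up at most
  half of the sum. The set $I_w = \{x : R/M < |x - t| \le MR\}$ then satisfies
  $\sum_{I_w} g^2 \ge c\ell/w$, and therefore
  \[ \sum_{x \in I_w} g(x)^4 \ge \frac{c \ell^2}{w^2 |I_w|} \ge \frac{c \ell^2}{t}. \]
  The sets $I_w$ with $w = M\ell, M^2\ell, \ldots$ are disjoint. Adding their
  contributions proves the lemma.
\end{proof}

\section{Exponential moments via transportation} \label{sec:transport}

Let $\gamma$ be the standard complex Gaussian measure on $\C^n$, with density
$\pi^{-n} e^{-|\zeta|^2}$. In this normalization, Talagrand's inequality
\cite{T96} reads as follows.

\begin{theorem}[Talagrand] \label{thm:talagrand}
  For every probability measure $\mu$ on $\C^n$ with $\KL{\mu}{\gamma} <
  \infty$, there is a coupling of $Y \sim \mu$ and $Z \sim \gamma$ such that $\E
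  |Y - Z|^2 \le \KL{\mu}{\gamma}$.
\end{theorem}

We use the following consequence. It is an instance of the dual form of the
inequality, due to Maurey \cite{M91} and to Bobkov and G\"otze \cite{BG99}.

\begin{proposition} \label{prop:transport}
  Let $G : \C^n \to [-\infty, \infty)$ be measurable and let $0 \le \theta < 1$.
  Let $G_0 : \C^n \to \R$ and $B : \C^n \to \C^n$ be polynomials in the real
  coordinates such that
  \[ G(\zeta + h) \le G_0(\zeta) + \Re \langle B(\zeta), h \rangle + \theta |h|^2
     \qquad \text{for all } \zeta, h \in \C^n. \]
  Then, for $Z \sim \gamma$,
  \[ \log \E e^{G(Z)} \le \E G_0(Z) + \frac{\E |B(Z)|^2}{4(1 - \theta)}. \]
\end{proposition}
\begin{proof}
  Taking $\zeta = 0$ shows that $e^G$ and $|G| e^G$ are $\gamma$-integrable. We
  may assume that $\E e^{G(Z)} > 0$. Let $\mu$ be the probability measure
  proportional to $e^G \gamma$, and couple $Y$ and $Z$ as in Theorem
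  \ref{thm:talagrand}. With $h = Y - Z$,
  \[ \log \E e^{G(Z)} = \E G(Y) - \KL{\mu}{\gamma}
     \le \E \bigl[ G_0(Z) + |B(Z)| |h| - (1 - \theta) |h|^2 \bigr]. \]
  Maximizing over $|h|$ inside the expectation gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}} \label{sec:clt}

From now on, constants may depend on $m$. We may assume that $\Lambda$ is finite,
by the approximation in Appendix \ref{app:infinite}. Then $\rho = \rho_V$ has
finitely many nonzero entries in the Fock basis. Since the input has a definite
number of particles, $\rho$ commutes with $\sum_j b_j^\dagger b_j$, and hence with
$\tau_k$. Put
\[ \nu = \sqrt{m(m+1)}, \qquad \phi(s) = L_m(-s/\nu) \, e^{-ms/\nu}. \]

\subsection{A formula for the $\chi^2$ divergence}

The next lemma is a thermal version of the Bargmann isometry \cite{B61}. It is
verified in Appendix \ref{app:isometry}.

\begin{lemma} \label{lem:isometry}
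  Let $O$ be an operator on $k$ modes with finitely many nonzero entries in the
  Fock basis. For $z, w \in \C^k$, define
  \[ F_O(z, w) = e^{-m z \cdot w/\nu} \,
     \Tr \bigl[ O \, e^{z \cdot b^\dagger/\sqrt{\nu}} e^{w \cdot b/\sqrt{\nu}} \bigr]. \]
  If $Z, W$ are independent standard complex Gaussian vectors in $\C^k$, then
  \[ \Tr \bigl[ O \tau_k^{-1/2} O^* \tau_k^{-1/2} \bigr] = \E |F_O(Z, W)|^2 . \]
\end{lemma}

We apply this to $O = \rho$. For $x \in \Lambda$, write $z_x = (V^* z)_x$ and $w_x
= (V^{\mathsf T} w)_x$. Then $z \cdot b^\dagger = \sum_x z_x a_x^\dagger$, $w \cdot
b = \sum_x w_x a_x$, and $z \cdot w = \sum_x z_x w_x$. For a single mode,
$\langle m | e^{\alpha a^\dagger} e^{\beta a} | m \rangle = L_m(-\alpha\beta)$. It
follows that $F_\rho(z, w) = \prod_x \phi(z_x w_x)$, and so
\begin{equation} \label{eq:chi2}
  \Tr \bigl[ \rho^2 \tau_k^{-1} \bigr] = \E \prod_{x \in \Lambda} |\phi(Z_x W_x)|^2 .
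\end{equation}
The two Gaussian families here are independent, with covariances $\E Z_x
\overline{Z_y} = K_{xy}$ and $\E W_x \overline{W_y} = \overline{K_{xy}}$.

\subsection{Estimates for a single factor}

\begin{lemma} \label{lem:growth}
  We have $|\phi(s)| \le e^{\theta |s|}$ for all $s \in \C$, where
  \[ \theta = \frac{1}{2\nu} \Bigl( 2m + 1 - \frac{1}{4m} \Bigr) < 1. \]
\end{lemma}
\begin{proof}
  The inequality $\theta < 1$ follows by squaring, since $4\nu^2 = (2m+1)^2 - 1$.
  Let $y = -s/\nu \ne 0$, and write $y = m r \omega$ with $r > 0$ and $|\omega| =
  1$. Let $\xi$ be uniform on the circle $|\xi|^2 = r$. Since $L_m(y)$ is the
  constant term of the Laurent series $(1 + \xi)^m e^{-y/\xi}$, it is the
  expectation of this expression. Moreover, $y/\xi = m \omega \bar\xi$, so
  \[ \bigl| (1 + \xi)^m e^{-y/\xi} \bigr|
     = \bigl| (1 + \xi) e^{-\xi} \bigr|^m \, \bigl| e^{m(1 - \bar\omega)\xi} \bigr|. \]
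  By Cauchy--Schwarz,
  \[ |L_m(y)|^2 \le \E \bigl| (1 + \xi) e^{-\xi} \bigr|^{2m} \cdot
     \E \bigl| e^{m(1 - \bar\omega)\xi} \bigr|^2 . \]
  By Parseval's identity, the second factor is at most $\exp(m^2 r |1 -
  \omega|^2) = \exp(2m(|y| - \Re y))$. For the first factor, we have the
  pointwise bound
  \[ |(1 + \xi) e^{-\xi}|^2 = (1 + 2\Re\xi + r) e^{-2\Re\xi} \le e^r \]
  and the better bound on average
  \begin{equation} \label{eq:series}
    \E |(1 + \xi) e^{-\xi}|^2 = \sum_{j \ge 0} \frac{(j-1)^2}{(j!)^2} r^j \le e^{3r/4},
  \end{equation}
  which is checked in Appendix \ref{app:series}. So the first factor is at most
  $e^{(m - 1/4) r} = e^{(1 - 1/(4m))|y|}$. Altogether, $|L_m(y) e^{my}|^2 \le e^{2
  \theta \nu |y|}$, which is the claim.
\end{proof}

For $u = (z, w) \in \C^2$, define $\Psi(u) = \log |\phi(zw)|^2$. Lemma
\ref{lem:growth} gives
\begin{equation} \label{eq:global}
  \Psi(u) \le \theta |u|^2 .
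\end{equation}
Since $L_m(-y) = 1 + my + \frac14 m(m-1) y^2 + O(y^3)$, we have $2 \log \phi(s) =
-\frac12 s^2 + \kappa s^3 + O(s^4)$ near zero, for some constant $\kappa$. For $h =
(h_1, h_2) \in \C^2$, put
\[ P(u) = \Re \Bigl( -\frac12 z^2 w^2 + \kappa z^3 w^3 \Bigr), \qquad
   P_u(h) = -\Re \bigl( z w^2 h_1 + z^2 w h_2 \bigr). \]
The next lemma combines the local expansion with the global bound.

\begin{lemma} \label{lem:local}
  Let $\theta' = (1 + \theta)/2$. For all $u, h \in \C^2$,
  \[ \Psi(u + h) \le P(u) + P_u(h) + \theta' |h|^2 + C |u|^8 . \]
\end{lemma}
\begin{proof}
  Near the origin, $\Psi$ is real analytic and equals $P(u) + O(|u|^8)$. Its
  derivative at $u$ is $P_u + O(|u|^5)$, and its Hessian is $O(|u|^2)$. By
  Taylor's theorem, there is an $\epsilon \in (0,1)$ such that, whenever $|u| +
  |h| \le \epsilon$,
  \[ \Psi(u+h) - P(u) - P_u(h) \le C|u|^8 + C |u|^5 |h| + \frac14 |h|^2
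     \le C' |u|^8 + \frac12 |h|^2 . \]
  This proves the lemma in that range.

  Now suppose that $|u| + |h| > \epsilon$. By \eqref{eq:global} and Young's
  inequality,
  \begin{align*}
    \Psi(u+h) - P(u) - P_u(h) &\le \theta (|u| + |h|)^2 + |P(u)| + |u|^3 |h| \\
    &\le \frac{\theta + \theta'}{2} |h|^2 + C_1 \bigl( |u|^2 + |u|^6 \bigr).
  \end{align*}
  Choose $0 < \epsilon' \le \epsilon/2$ with $2 C_1 (\epsilon')^2 \le \frac18
  (\theta' - \theta) \epsilon^2$. If $|u| \le \epsilon'$, then $|h| >
  \epsilon/2$, and the last term is at most $\frac12 (\theta' - \theta) |h|^2$. If
  $|u| > \epsilon'$, it is at most $C|u|^8$.
\end{proof}

\subsection{The upper bounds}

We apply Proposition \ref{prop:transport} on $\C^{2k}$ to $G(z, w) = \sum_x
\Psi(u_x)$, where $u_x = (z_x, w_x)$. The map $(z, w) \mapsto (u_x)_{x \in \Lambda}$
is a linear isometry. Summing Lemma \ref{lem:local} over $x$ therefore verifies
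the hypothesis, with constant $\theta'$ and
\[ G_0 = \sum_x \bigl( P(u_x) + C |u_x|^8 \bigr), \qquad
   |B|^2 = \bigl| \overline{V} (z_x w_x^2)_{x} \bigr|^2 + \bigl| V (z_x^2 w_x)_{x} \bigr|^2 . \]
Each $P(Z_x, W_x)$ has mean zero by rotation invariance, so $\E G_0 \le C \sum_x
K_{xx}^4 \le CQ$. By Wick's formula,
\[ \E \bigl| V (Z_x^2 W_x)_x \bigr|^2
   = \sum_{x,y} K_{xy} \, \E \bigl[ \overline{Z_x}^2 Z_y^2 \bigr] \, \E \bigl[ \overline{W_x} W_y \bigr]
   = \sum_{x,y} K_{xy} \cdot 2 \overline{K_{xy}}^2 \cdot K_{xy} = 2Q. \]
The other term of $|B|^2$ has the same mean. In view of \eqref{eq:chi2}, we
conclude that
\begin{equation} \label{eq:renyi}
  \log \Tr \bigl[ \rho^2 \tau_k^{-1} \bigr] \le CQ .
\end{equation}
Since $\rho$ and $\tau_k$ commute, we may regard them as probability distributions
on a common eigenbasis. Jensen's inequality and \eqref{eq:renyi} give
$\KL{\rho}{\tau_k} \le CQ$, and Pinsker's inequality gives $\delta(\rho, \tau_k) \le
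C\sqrt{Q}$.

\subsection{The lower bounds}

Measure the $k$ modes by heterodyne detection, that is, in the overcomplete
family of coherent states, and divide the outcome by $\sqrt{m+1}$. In the state
$\tau_k$, the result has the standard complex Gaussian law $\gamma$ on $\C^k$. A
passive unitary acts linearly on the labels of coherent states. So in the state
$\rho$, the result has the law $\mu$ of $V\xi$, where the $\xi_x$ are independent
and $\sqrt{m+1}\, \xi_x$ has density $|\alpha|^{2m} e^{-|\alpha|^2} / (\pi m!)$. In
particular, $\xi_x$ is rotation invariant, $\E |\xi_x|^2 = 1$, and $\E |\xi_x|^4 = 2
- q$.

The measurement acts as a Markov kernel on the common eigenbasis of $\rho$ and
$\tau_k$, so it cannot increase any of our divergences. It is thus enough to prove
the lower bounds for $\mu$ and $\gamma$. Also, \eqref{eq:renyi} implies that the
density $f = d\mu/d\gamma$ satisfies
\begin{equation} \label{eq:f}
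  \|f - 1\|_{L^2(\gamma)}^2 \le e^{CQ} - 1 .
\end{equation}

For $\zeta \in \C^k$, write $\zeta_x = (V^* \zeta)_x$, and consider the statistic
\[ Y(\zeta) = \sum_{x \in \Lambda} \bigl( |\zeta_x|^4 - 4 K_{xx} |\zeta_x|^2 + 2 K_{xx}^2 \bigr). \]
Its gradient is $\nabla Y = 4 V (|\zeta_x|^2 \zeta_x - 2 K_{xx} \zeta_x)_x$. Under
$\gamma$, the summands of $Y$ and of $\nabla Y$ are Wick ordered monomials, so
\begin{equation} \label{eq:Y-gauss}
  \E_\gamma Y = 0, \qquad \E_\gamma Y^2 = 4Q, \qquad \E_\gamma |\nabla Y|^2 = 32 Q .
\end{equation}
Under $\mu$, we have $\zeta_x = \sum_y K_{xy} \xi_y$. Hence $\E_\mu |\zeta_x|^2 =
K_{xx}$ and $\E_\mu |\zeta_x|^4 = 2K_{xx}^2 - q \sum_y |K_{xy}|^4$, which gives
\begin{equation} \label{eq:Y-mean}
  \E_\mu Y = -qQ \le -Q/2 .
\end{equation}

\begin{lemma} \label{lem:variance}
  We have $\Var_\mu Y \le CQ$.
\end{lemma}
\begin{proof}
  Expand the quartic polynomial $\xi \mapsto Y(V\xi)$ in products of orthonormal
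  Hermite polynomials of the individual variables $\xi_x \in \R^2$. By
  \eqref{eq:Y-gauss}, the squares of the coefficients add up to $4Q$. For $E
  \subset \Lambda$, let $Y_E$ collect the products whose nonconstant factors are
  indexed exactly by $E$. If $|E| \ge 2$, each such factor has degree at most
  three. It therefore has mean zero, because the moments of $\xi_x$ are Gaussian
  up to order three. It follows that the $Y_E$ are pairwise uncorrelated. Each
  $Y_E$ involves a bounded number of products, and each product has bounded
  second moment. So $\Var Y_E$ is at most $C$ times the sum of its squared
  coefficients, and we sum over $E$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:clt}]
  Since $|\zeta_x|^4$ is convex and $K_{xx} \le 1$,
  \[ Y(\zeta + h) \ge Y(\zeta) + \Re \langle \nabla Y(\zeta), h \rangle - 4|h|^2 . \]
  Let $\lambda = 1/64$. Proposition \ref{prop:transport} applies to $-\lambda Y$,
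  and together with \eqref{eq:Y-gauss} it gives $\log \E_\gamma e^{-\lambda Y} \le
  16 \lambda^2 Q$. By \eqref{eq:Y-mean} and the variational formula for relative
  entropy,
  \[ \KL{\mu}{\gamma} \ge -\lambda \E_\mu Y - \log \E_\gamma e^{-\lambda Y}
     \ge \frac{\lambda Q}{2} - 16 \lambda^2 Q = \frac{Q}{256}. \]

  Next, by Chebyshev's inequality and Lemma \ref{lem:variance}, the event $\{Y <
  -Q/4\}$ has probability at least $1 - C/Q$ under $\mu$ and at most $C/Q$ under
  $\gamma$. Hence $\delta(\rho, \tau_k) \ge 1 - 2C/Q$. In particular, the trace
  distance is at least $1/2$ once $Q$ exceeds a constant $Q_0$.

  Finally, let $Q \le Q_0$, and take all norms with respect to $\gamma$. Gaussian
  hypercontractivity for polynomials of degree four \cite[Chapter 5]{J97} gives
  $\|Y\|_4 \le 9 \|Y\|_2 = 18\sqrt{Q}$, while \eqref{eq:f} gives $\|f - 1\|_2 \le
  C\sqrt{Q}$. By H\"older's inequality,
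  \[ \frac{Q}{2} \le \Bigl| \int Y (f - 1) \, d\gamma \Bigr|
     \le \|Y\|_4 \, \|f - 1\|_2^{1/2} \, \|f - 1\|_1^{1/2}
     \le C Q^{3/4} \|f - 1\|_1^{1/2}. \]
  Thus $2\delta(\rho, \tau_k) \ge \|f - 1\|_1 \ge c\sqrt{Q}$.
\end{proof}

\section{Appendix}

\subsection{Proof of Corollary \ref{cor:haar}}
\begin{proof}
  We always have $Q \ge \sum_x K_{xx}^4 \ge k^4/n^3$, which gives the first
  statement. In the Haar case with $k < n$, the entry $K_{xx}$ has the
  $\mathrm{Beta}(k, n-k)$ law, so $\E K_{xx}^j \le j! \, (k/n)^j$. Given $K_{xx}$,
  the rest of row $x$ is uniform on a sphere in $\C^{n-1}$ of squared radius
  $K_{xx}(1 - K_{xx})$. The conditional mean of $\sum_{y \ne x} |K_{xy}|^4$ is
  therefore at most $2K_{xx}^2/n$. Hence $\E Q \le 24 k^4/n^3 + 4k^2/n^2$, and
  Theorem \ref{thm:clt} gives the second statement.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bessel}} \label{app:bessel}
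\begin{proof}
  We may assume that $n \ge 0$. Put $R = t^{1/3} + |n - t|$, so that our goal is
  $|J_n(t)| \le C(tR)^{-1/4}$. Note that $1/R \le (tR)^{-1/4}$. We have $J_n(t) =
  \pi^{-1} \Re \int_0^\pi e^{i\Phi(p)} dp$ with $\Phi(p) = t \sin p - np$, and
  $\Phi'$ is monotone on $[0, \pi]$. By van der Corput's lemma \cite[Chapter
  VIII]{S93}, an interval contributes at most $C/\lambda$ if $|\Phi'| \ge \lambda$
  on it, and at most $C/\sqrt{\lambda}$ if $|\Phi''| \ge \lambda$ on it.

  If $n \ge 2t$, then $|\Phi'| \ge R/2$ throughout, and we are done. Otherwise $R
  \le 2t$, and we set $\eta = \frac12 \sqrt{R/t}$. On $[3\pi/4, \pi]$ we have
  $|\Phi'| \ge t/\sqrt{2} \ge cR$. On $[\eta, 3\pi/4]$ we have $|\Phi''| \ge ct\eta
  \ge c'\sqrt{tR}$. It remains to treat $[0, \eta]$. If $|n - t| \le t^{1/3}$, its
  length is at most $C(tR)^{-1/4}$. If not, then $|\Phi'| \ge |n - t| - t\eta^2/2
  \ge 3R/8$ there.
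\end{proof}

\subsection{Proof of Lemma \ref{lem:isometry}} \label{app:isometry}
\begin{proof}
  We prove the polarized identity
  \begin{equation} \label{eq:polarized}
    \Tr \bigl[ O \tau_k^{-1/2} (O')^* \tau_k^{-1/2} \bigr] = \E \, F_O(Z,W) \overline{F_{O'}(Z,W)}.
  \end{equation}
  For matrix units, both sides factor over the modes, so we may take $k = 1$. We
  then treat all matrix units at once through the generating function
  \[ O_{\alpha\beta} = \sum_{i,j \ge 0} \frac{\alpha^i \beta^j}{\sqrt{i! \, j!}} |i\rangle\langle j|. \]
  For $O = O_{\alpha\beta}$ and $O' = O_{\alpha'\beta'}$, the left side of
  \eqref{eq:polarized} is
  \begin{equation} \label{eq:kernel}
    (m+1) \exp \bigl( q^{-1/2} (\alpha \overline{\alpha'} + \beta \overline{\beta'}) \bigr).
  \end{equation}
  With $r = m/\nu = \sqrt{q}$, we have $F_O(z, w) = \exp(\alpha\beta + (\beta z +
  \alpha w)/\sqrt{\nu} - rzw)$. Integrating first in $Z$ and then in $W$ gives,
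  for any complex $u, v, u', v'$,
  \[ \E \, e^{uZ + vW - rZW} \, \overline{e^{u'Z + v'W - rZW}}
     = \frac{1}{1 - r^2} \exp \left(
     \frac{u \overline{u'} + v \overline{v'} - r (uv + \overline{u'v'})}{1 - r^2} \right). \]
  Here $(1 - r^2)^{-1} = m + 1$, and also $(m+1)/\nu = q^{-1/2}$ and $r(m+1)/\nu =
  1$. So the terms $\alpha\beta$ and $\overline{\alpha'\beta'}$ cancel, and the
  right side of \eqref{eq:polarized} also equals \eqref{eq:kernel}. Since $r <
  1$, we may differentiate under the expectation and compare Taylor coefficients.
\end{proof}

\subsection{Proof of Equation \eqref{eq:series}} \label{app:series}
\begin{proof}
  The equality is Parseval's identity, because $(1 + \xi) e^{-\xi} = \sum_j (1 - j)
  (-\xi)^j / j!$. Let
  \[ d_j = \frac{(3/4)^j}{j!} - \frac{(j-1)^2}{(j!)^2}. \]
  We have $d_j \ge 0$ for $j \ge 5$. Indeed, this holds for $j = 5$, and from then
  on the ratio of consecutive values of $(j-1)^2/j!$ is less than $3/4$. Direct
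  evaluation gives $d_0 = 0$, $d_1 = 3/4$, $d_2 = 1/32$, $d_3 = -47/1152$, $d_4 =
  -5/2048$, $d_5 > 0.0008$ and $d_6 > 0.0001$. Hence, for $r \ge 0$,
  \[ \sum_j d_j r^j \ge r \, (0.75 - 0.041 r^2 + 0.0008 r^4) + r^2 (0.03 - 0.0025 r^2 + 0.0001 r^4). \]
  Both brackets are positive, as they are quadratics in $r^2$ with negative
  discriminant.
\end{proof}

\subsection{Infinitely many input modes} \label{app:infinite}

We use the quantum L\'evy continuity theorem \cite{CH71, BDLR21}. It states that
if the characteristic functions of a sequence of $k$-mode states converge
pointwise to a continuous function, then the states converge in trace norm to a
state with that characteristic function.

Let $\Lambda_n$ be finite sets increasing to $\Lambda$. For large $n$, put $V_n = (V
\mathbf{1}_{\Lambda_n} V^*)^{-1/2} V \mathbf{1}_{\Lambda_n}$. Then $V_n V_n^* = I_k$
and $V_n \to V$ in Hilbert--Schmidt norm. So $Q(V_n^* V_n) \to Q(V^* V)$, and the
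right side of \eqref{eq:char} converges pointwise to the corresponding expression
for $V$, which is continuous in $\alpha$. This defines $\rho_V$ and shows that
$\rho_{V_n} \to \rho_V$ in trace norm. The same reasoning identifies
$\rho_{\ell,t}$ with the limit of the states on finite tori considered in
\cite{CDEO08}.

The bounds on the trace distance pass to the limit directly. Expanding
\eqref{eq:char} to second order at the origin shows that each of these states has
mean particle number $km$, so its relative entropy from $\tau_k$ is $k s_m$ minus
its entropy. Both relative entropy and entropy are lower semicontinuous in trace
norm \cite{W78}. The first fact preserves the upper bound on
$\KL{\rho_V}{\tau_k}$, and the second preserves the lower bound.

\end{document}
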